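# Optimal quantizers beyond admissible Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Luschgy and Pagès proved that optimal quantizers exist when the closed balls of a Banach space form a compact system. We prove existence under a strictly weaker hypothesis. We also prove a converse, which gives an exact characterization for separable Banach lattices. For Brownian motion and many other processes, we show that optimal sup-norm quantizers exist in the non-admissible space $C(T)$. Finally, we answer their question on Gaussian vectors: there is a Gaussian measure with full support on $c_0$ that has no $L^r$-optimal $n$-quantizer for any $n\ge2$ and any $r>0$.

## 1. Known and new results

Let $E$ be a real Banach space and $0<r<\infty$. Let $X$ be a Radon random vector in $E$ with $\mathbb E\|X\|^r<\infty$. An *$n$-quantizer* is a nonempty set $\alpha\subset E$ with at most $n$ points. It is *optimal* if it minimizes $\mathbb E\,d(X,\alpha)^r$, where $d(x,\alpha)=\min_{a\in\alpha}\|x-a\|$.

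Let $F\neq\{0\}$ be a closed subspace of $E$. The pair $(F,E)$ is *admissible* if every family of closed balls $B(x_i,\rho_i)\subset E$, with $x_i\in F$ and $\rho_i>0$, that has the finite intersection property has a common point. We attribute a property of the pair $(E,E)$ to $E$ itself.

### Previous results

Existence was proved by Cuesta and Matrán [CM] in uniformly convex spaces, by Pärna [P] in reflexive spaces, and by Herrndorf [H] for $n=1$ in admissible spaces. The most general Banach space result I know is Theorem 1 of Graf, Luschgy and Pagès [GLP]:

> If $(F,E)$ is admissible and $X\in F$ almost surely, then $X$ has an optimal $n$-quantizer in $E$ for every $n$.

Jaffe [J] later treated $n=1$ in metric spaces, under weak compactness axioms that imply admissibility in a separable Banach space. Veselý [V] studied the related problem of generalized centres of finite sets.

The spaces $c_0$ and $C[0,1]$ are not admissible. For continuous processes, [GLP, Theorem 3] gives optimal quantizers only among bounded Borel functions, and the authors remark that nothing is known about the regularity of optimal sup-norm quantizers. They also ask, in the remark after their Theorem 2, whether a Gaussian vector can fail to have an optimal $n$-quantizer for $n\ge2$. I know of no later solution to either problem.

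### A weaker hypothesis and a converse

For $z,w\in E^{**}$ and $x\in F$, put
$$\partial_{z,w}(x)=\lim_{t\downarrow0}\frac{\|x-z-tw\|-\|x-z\|}{t}.$$

- Call $z$ *dominated* if some $a\in E$ satisfies $\|x-a\|\le\|x-z\|$ for all $x\in F$.
- Call $z$ *improvable* if there is a possibly unbounded sequence $w_k\in E^{**}$ such that $\sup_{k,x}\partial_{z,w_k}(x)<\infty$ and $\limsup_k\partial_{z,w_k}(x)<0$ for every $x\in F$.

By [GLP, Proposition 2], $(F,E)$ is admissible exactly when every $z$ is dominated. Call the pair *weakly admissible* if every $z$ is dominated or improvable. Call it *almost admissible* if $\bigcap_iB(x_i,(1+\varepsilon)\rho_i)\ne\emptyset$ for every $\varepsilon>0$ and every family of balls as above with the finite intersection property.

**Theorem A.**

1. If $(F,E)$ is weakly admissible, then for all $n\ge1$ and $r>0$, every Radon $X$ in $F$ with $\mathbb E\|X\|^r<\infty$ has an optimal $n$-quantizer in $E$.
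2. There is a separable space that is weakly admissible but not admissible.
3. Let $E$ be separable. Suppose that for one $n\ge1$ and one $r\ge1$, every bounded, countably valued $X$ in $F$ has an optimal $n$-quantizer in $E$. Then $(F,E)$ is almost admissible.
4. The hypothesis of part 3, with $F=E$, fails in every separable space containing an isomorphic copy of $c_0$. For a separable Banach lattice, it is equivalent to admissibility, and also to containing no copy of $c_0$.

Parts 1 and 2 strictly extend the theorem of [GLP]. I do not claim a characterization for arbitrary Banach spaces.

### Continuous processes

Let $T$ be a compact metric space without isolated points. Let $G$ be a continuous centred Gaussian process on $T$, with law $\gamma$ and Cameron–Martin space $H$. Put $\sigma(t)=\|G_t\|_{L^2}$ and $T_0=\{\sigma=0\}$. Assume that $T_0\ne T$ and
$$\operatorname{supp}\gamma=S:=\{x\in C(T):x|_{T_0}=0\}.$$
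For $K\geq1$, a *$K$-peak at $t$ in $V\subset T$* is a function $g\in H$ with $g(t)=\|g\|_\infty=1$ and $|g|\le1-1/K$ outside $V$. Assume:

- **(P1)** For each $t\notin T_0$ there are $K$, sets $V_k\ni t$ with diameters tending to $0$, and $K$-peaks $g_k$ at $t$ in $V_k$, such that $\|g_k\|_H\sup_{s\in V_k}\|G_s-G_t\|_{L^2}\le K$.
- **(P2)** There is $K$ such that, whenever $0<\sigma(t)<1/K$, there is a $K$-peak $g$ at $t$ in $\{\sigma\le K\sigma(t)\}$ with $\|g\|_H\,\sigma(t)\le K$.

**Theorem B.** Let $X$ have law $w\gamma$, where $w^{1+q},w^{-q}\in L^1(\gamma)$ for some $q>0$. For all $n\ge1$ and $r>0$, every optimal $n$-quantizer of $X$ in $\ell^\infty(T)$ is contained in $S$. In particular, optimal $n$-quantizers exist in $C(T)$.

This applies to Brownian motion, the Brownian bridge, the stationary Ornstein–Uhlenbeck process, fractional Brownian motions and fields of every Hurst index, the Brownian sheet, and Brownian motion with bounded measurable drift.

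### The Gaussian question

**Theorem C.** There is a centred Gaussian vector with full support in $c_0$ that has no optimal $n$-quantizer in $c_0$ for any $n\ge2$ and any $r>0$. There is also a continuous centred Gaussian process with no optimal $n$-quantizer in $C[0,1]$ for any such $n$ and $r$.

The range of $n$ is best possible, since $\{0\}$ is an optimal $1$-quantizer by Anderson's inequality.

## 2. Preliminaries

**(F1)** Optimal quantizers exist in dual spaces. The infimum of $\mathbb E\,d(X,\alpha)^r$ over $n$-quantizers is the same in $E$ and in $E^{**}$ [GLP, Corollary 1 and Theorem 2(a)].

The *open region* of $a\in\alpha$ consists of the points strictly closer to $a$ than to every other point of $\alpha$. The *closed region* is defined with weak inequalities. A *cell* of $a$ is any Borel set between the two.

**(F2)** If $\alpha$ is optimal and $C$ is a cell of $a$, then $a$ minimizes $b\mapsto\mathbb E[1_C(X)\|X-b\|^r]$. Otherwise, replacing $a$ would improve $\alpha$.

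**(F3)** If $\alpha$ is optimal and $X$ has infinite support, then $|\alpha|=n$ and every open region meets the support. Indeed, adding a new support point strictly reduces the cost, while a point whose open region misses the support can be deleted at no cost.

We use these standard facts about a centred Gaussian measure $\gamma$ on a separable Banach space [B].

- All moments are finite, and $H$ is dense in the support.
- A translate of $\gamma$ by $h\neq0$ is singular to $\gamma$ if $h\notin H$. If $h\in H$, it is equivalent to $\gamma$, and the log-density is a nondegenerate normal variable.
- For symmetric Borel $B$ and $h\in H$, we have $\gamma(h+B)\ge e^{-\|h\|_H^2/2}\gamma(B)$.
- (Borell's inequality.) The sup-norm of a bounded separable centred Gaussian process with variances at most $s^2$ exceeds its mean by $u>0$ with probability at most $e^{-u^2/(2s^2)}$.

## 3. Proof of Theorem A

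### Part 1

Take an optimal $\alpha\subset E^{**}$ and a partition into cells. Discard the points whose cells have probability zero.

Suppose that $z\in\alpha$, with cell $C$, is not dominated. Then $z\notin E$, so $\|X-z\|$ is bounded away from zero and $\|X-z\|^{r-1}$ is integrable. By (F2) and dominated convergence,
$$\mathbb E\big[1_C(X)\|X-z\|^{r-1}\partial_{z,w}(X)\big]\ge0\qquad(w\in E^{**}).$$
But $z$ is improvable. Along the corresponding sequence $w_k$, the reverse Fatou lemma makes the upper limit of the left side negative, a contradiction.

Thus every point of $\alpha$ is dominated. Replacing each by a dominating point of $E$ gives an optimal quantizer in $E$. ∎

### Part 2

As in Herrndorf's counterexample, reproduced in [GLP], we use the kernel of a functional that does not attain its norm. Here the norm is chosen so that optimal quantizers do exist.

Write $|\cdot|$ for the $\ell^2$ norm. Put $Dy=(2^{-k}y_k)_{k\ge1}$ and $u=(\sqrt3\,2^{-k})_{k\ge1}$, so that $|u|=1$. Let $Y$ be $\ell^1$ with the norm $\|y\|=\|y\|_1+|Dy|$, and set
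$$f(y)=\sum_ky_k+\langle u,Dy\rangle,\qquad E=\ker f.$$
For nonzero $y\in\ell^1$, the vector $Dy$ is not a multiple of $u$. Hence $|f(y)|<\|y\|$. Since $f(e_k)\to1$ and $\|e_k\|\to1$, we have $\|f\|=1$. Thus $\operatorname{dist}(y,E)=|f(y)|$.

*$E$ is not admissible.* Fix $y$ with $f(y)=1$. The balls $B(x,\|x-y\|+1+\varepsilon)$, for $x\in E$ and $\varepsilon>0$, have the finite intersection property in $E$. A common point $a$ would satisfy $\|x-a\|\le\|x-y\|+1$ for all $x\in E$. Taking $x=y-e_k/f(e_k)$ and letting $k\to\infty$ gives $\|y-a\|+1\le2$. This contradicts $1=f(y-a)<\|y-a\|$.

*$E$ is weakly admissible.* We have $(\ell^1)^{**}=\ell^1\oplus_1c_0^\perp$, and $D^{**}$ vanishes on $c_0^\perp$. Hence $Y^{**}=Y\oplus_1c_0^\perp$ isometrically. If $z=y+s\in E^{**}$ in this decomposition, then $s(f)=-f(y)$, so $\|s\|\ge|f(y)|$.

If $f(y)=0$ or $\|s\|>|f(y)|$, there is $a\in E$ with $\|a-y\|\le\|s\|$. This $a$ dominates $z$.

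In the remaining case we may rescale so that $f(y)=\|s\|=1$, because improvability is invariant under multiplication by nonzero scalars. Put
$$h_k=e_1+\dots+e_k,\qquad w_k=-h_k-f(h_k)s\in E^{**}.$$
For $x\in E$, let $v=x-y\neq0$. For small $t>0$,
$$\|x-z-tw_k\|=\|v+th_k\|+1-tf(h_k).$$
Since $\|h_k\|_1=k$ and $f(h_k)=k+\langle u,Dh_k\rangle$, it follows that
$$\partial_{z,w_k}(x)\le\Big\langle\frac{Dv}{|Dv|}-u,\;Dh_k\Big\rangle .$$
The right side is at most $2$. It converges to $(\langle Dv/|Dv|,u\rangle-1)/\sqrt3<0$. Thus $z$ is improvable. ∎

### Part 3

The argument is modelled on the proofs of James-type theorems by Simons [S] and Godefroy [G]. We use the following form of Simons' inequality [S].

> Let $(g_k)$ be a uniformly bounded sequence of real functions on a set $B$. Suppose that every $\sum\lambda_kg_k$, with $\lambda_k\ge0$ and $\sum\lambda_k=1$, attains its infimum on $B$. Then
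> $$\inf_B\liminf_kg_k\le\sup_{g\in\operatorname{conv}\{g_k\}}\inf_Bg .$$

*Reduction to $n=1$.* Let $\mu$ be a discrete probability on $F\cap B(0,R)$, and let $v\in F$ be a unit vector. Take an optimal $n$-quantizer for $\mu+\sum_{j=1}^{n-1}\delta_{10jRv}$; normalization is irrelevant. Its cost is at most $R^r$. It therefore has a point within $R$ of each added atom, and a point $a_0\in B(0,2R)$. These are all its points, and $a_0$ is the nearest one throughout $B(0,R)$. Comparison with $\{a\}\cup\{10jRv:1\le j<n\}$, for arbitrary $a$, shows that $\{a_0\}$ is optimal for $\mu$.

*The balls.* Let $B(x_i,\rho_i)$ have the finite intersection property. If $\inf\rho_i=0$, a sequence of centres with radii tending to zero is Cauchy, and its limit lies in every ball. So assume $\inf\rho_i>0$, and translate so that one ball is $B(0,\rho_0)$. Then $\|x_i\|\le\rho_i+\rho_0$.

Fix $0<\varepsilon\le1$, and put $M=3\rho_0/\varepsilon$, $I=\{i:\rho_i\le M\}$ and $B=B(0,4M)$. The functions
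$$f_i(a)=\|x_i-a\|^r-\rho_i^r\qquad(i\in I)$$
are convex, uniformly bounded and equi-Lipschitz on $B$. Every countable convex combination of them attains its minimum over $E$, by the case $n=1$. It does so in $B$, since points outside $B$ are farther than $0$ from every $x_i$, $i\in I$.

We claim that $\inf_B\sup_{i\in I}f_i\le0$. Otherwise $\sup_if_i>\eta$ on $B$ for some $\eta>0$. Let $K_k$ be the convex hull of the first $k$ terms of a dense sequence in $B$. By compactness, finitely many $f_i$ have maximum greater than $\eta$ on $K_k$. By the minimax theorem, some convex combination $g_k$ of them is at least $\eta$ on $K_k$. Equicontinuity gives $\liminf_kg_k\ge\eta$ on all of $B$.

On the other hand, the finite intersection property gives $\inf_Bg\le0$ for every $g\in\operatorname{conv}\{g_k\}$. This contradicts Simons' inequality and proves the claim.

Since $\inf\rho_i>0$, there is thus $a$ with $\|x_i-a\|\le(1+\varepsilon)\rho_i$ for all $i\in I$. In particular $\|a\|\le2\rho_0$. For $i\notin I$ we get $\|x_i-a\|\le\rho_i+3\rho_0\le(1+\varepsilon)\rho_i$. ∎

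### Part 4

If $E$ contains $c_0$, James' distortion theorem [LT, I, 2.e.3] gives vectors $u_k$ with
$$\max|t_k|\le\Big\|\sum t_ku_k\Big\|\le1.1\max|t_k|$$
for all finite sums. For each sign sequence $s$, the balls $B(2s_ku_k,1.1)$ have the finite intersection property: the first $N$ contain $\sum_{k\le N}s_ku_k$.

Almost admissibility would give points $a_s\in\bigcap_kB(2s_ku_k,1.5)$. These uncountably many points are at mutual distance at least $1$, which is impossible in a separable space.

A Banach lattice without a copy of $c_0$ is a band in its bidual [LT, II, 1.c.4]. It is therefore $1$-complemented there and admissible [GLP, Corollary 1 and Proposition 2]. Together with parts 1 and 3, this proves the equivalences. ∎

## 4. Proof of Theorem B

Let $\mu=w\gamma$ and $\theta=1+1/q$. Hölder's inequality shows that $\mu$ has all moments and that
$$C^{-1}\gamma(A)^\theta\le\mu(A)\le C\gamma(A)^{1/\theta}\tag{1}$$
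for Borel sets $A$. In particular, $\mu$ has support $S$.

We will flatten a point of the quantizer near a discontinuity. This harms only paths that make a fixed oscillation on a small set. It helps paths that have an arbitrarily low peak there, and these are exponentially more likely. The following lemma makes the comparison.

**Lemma 1.** Let $\alpha\subset\ell^\infty(T)$ be an $n$-quantizer and $a\in\alpha$. Let $R\ge\delta>0$, $\kappa>0$, $K\ge1$ and $m\in\mathbb R$. Let $V_k\subset T$, $0<\sigma_k\to0$ and $g_k\in H$ satisfy
$$\|g_k\|\le1,\qquad |g_k|\le1-1/K\ \text{ off }V_k,\qquad\sup_k\sigma_k\|g_k\|_H<\infty .$$
Let $a_k$ equal $m$ on $V_k$ and $a$ elsewhere. Assume:

(i) For large $k$, $\gamma\{y:\|y-a_k\|>\|y-a\|\}\le\exp(-\delta^2/(8\sigma_k^2))$.

(ii) For every $\varepsilon>0$ there is $x\in S$ with $\|x-a\|\le R+\varepsilon$ and $\|x-a'\|\ge R+\kappa$ for all $a'\in\alpha\setminus\{a\}$, such that for large $k$,
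$$|x-m|\le R-\delta\ \text{ on }V_k,\qquad\|x+\lambda g_k-a\|\ge R+\lambda-\varepsilon\quad(\lambda>0).$$

Then $\alpha$ is not optimal for $\mu$.

*Proof.* Let $\alpha_k$ be $\alpha$ with $a$ replaced by $a_k$. Put $\lambda=5K\varepsilon$, with $\varepsilon$ so small that $4\varepsilon\le\delta$ and $2\lambda\le\kappa$. Take $x$ from (ii), let $k$ be large, and suppose that $\|y-x-\lambda g_k\|<\varepsilon$. Then (ii) gives
$$d(y,\alpha)\ge R+\lambda-2\varepsilon .$$
Off $V_k$ we have $|y-a_k|\le R+2\varepsilon+\lambda(1-1/K)$. On $V_k$ we have $|y-a_k|\le R-\delta+\lambda+\varepsilon$. Hence
$$d(y,\alpha_k)\le R+\lambda-3\varepsilon .$$

Choose $h\in H$ with $\|h-x\|<\varepsilon/2$. The set of these $y$ has $\gamma$-measure at least
$$\exp\big(-\|h\|_H^2-\lambda^2\|g_k\|_H^2\big)\,\gamma\{\|y\|<\varepsilon/2\}.$$
By (1), the replacement saves at least $c_\varepsilon\exp(-C_1\varepsilon^2/\sigma_k^2)$ on this set. Here $c_\varepsilon>0$ does not depend on $k$, and $C_1$ depends on neither $\varepsilon$ nor $k$.

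The distance to the quantizer can increase only on the set in (i), and always $d(y,\alpha_k)\le\|y\|+\|a\|+|m|$. By Cauchy–Schwarz and (1), the total increase in cost is at most $C_2\exp(-\delta^2/(16\theta\sigma_k^2))$.

Fix $\varepsilon$ with $C_1\varepsilon^2<\delta^2/(16\theta)$. Then $\alpha_k$ is strictly better than $\alpha$ for large $k$. ∎

Now let $\alpha$ be optimal in $\ell^\infty(T)$. Such a quantizer exists by (F1).

**Step 1. For $a\in\alpha$ and $t\notin T_0$, the limit $\lim_{s\to t,\,s\ne t}a(s)$ exists.**

Fix $t$. For this step only, replace the value at $t$ of each member of $\alpha$ by its upper limit as $s\to t$, $s\neq t$. This increases no distance to a continuous function, so the quantizer remains optimal. All such distances can now be computed on $T\setminus\{t\}$.

Suppose that $a$ has lower and upper limits $L<U$ at $t$. Put $m=(U+L)/2$ and $\delta=(U-L)/2$. Every continuous $y$ satisfies
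$$\|y-a\|\ge|y(t)-m|+\delta.\tag{2}$$
Take $V_k,g_k$ from (P1), and let $\sigma_k=\sup_{s\in V_k}\|G_s-G_t\|_{L^2}$. Then $\sigma_k\to0$. Also $\sigma_k>0$, because $V_k$ is a neighbourhood of $t$ and $\gamma$ has support $S$.

By (2), $\|y-a_k\|>\|y-a\|$ forces $\sup_{V_k}|y-y(t)|>\delta$. Since $\mathbb E\sup_{V_k}|G-G_t|\to0$, Borell's inequality gives (i).

By (F3) there are $x_0\in S$, $\kappa>0$ and points $s_{a'}\ne t$ such that, with $R=\|x_0-a\|\ge\delta$,
$$|x_0(s_{a'})-a'(s_{a'})|\ge R+\kappa\qquad(a'\in\alpha\setminus\{a\}).\tag{3}$$
Given $\varepsilon$, choose a neighbourhood $O$ of $t$ that avoids $T_0$ and the points $s_{a'}$, and on which $L-\varepsilon\le a\le U+\varepsilon$. Let $\chi:T\to[0,1]$ be continuous, supported in $O$, and equal to $1$ near $t$. Put
$$x=(1-\chi)x_0+\chi\cdot(L+R)\in S.$$
Since $U-L\le2R$, we have $|L+R-a|\le R+\varepsilon$ on $O$. Hence $\|x-a\|\le R+\varepsilon$. The bounds (3) persist for $x$. For large $k$ we have $x-m=R-\delta$ on $V_k$. Approaching $t$ along points where $a\to L$ gives $\|x+\lambda g_k-a\|\ge R+\lambda$.

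Thus (ii) holds, and Lemma 1 contradicts optimality.

**Step 2. Behaviour at $T_0$.**

For $a\in\alpha$, let $\tilde a(t)$ be the limit from Step 1 if $t\notin T_0$, and let $\tilde a=0$ on $T_0$. Then $\tilde a$ is continuous off $T_0$, and $\|y-\tilde a\|\le\|y-a\|$ for all $y\in S$. So $\tilde\alpha=\{\tilde a:a\in\alpha\}$ is optimal.

We claim that $\tilde\alpha\subset S$. Otherwise $T_0\ne\emptyset$, and some $a\in\tilde\alpha$ has
$$\delta:=\lim_{\rho\downarrow0}\ \sup_{\{\sigma\le\rho\}}|a|>0.$$
Choose $t_k$ with $0<\sigma(t_k)\to0$ and $|a(t_k)|\to\delta$. With $K$ from (P2), put $m=0$, $\sigma_k=K\sigma(t_k)$ and $V_k=\{\sigma\le\sigma_k\}$. Let $g_k$ be the peak at $t_k$ from (P2), multiplied by $-\operatorname{sign}a(t_k)$.

Every $y\in S$ satisfies $\sup_{V_k}|y|\to0$, and hence $\|y-a\|\ge\delta$. So $\|y-a_k\|>\|y-a\|$ forces $\sup_{V_k}|y|>\delta$. Borell's inequality again gives (i).

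Choose $x_0,R,\kappa$ and $s_{a'}$ as in (3), now for $\tilde\alpha$. The points $s_{a'}$ lie outside $T_0$, because $x_0$ and $a'$ vanish on $T_0$. The function $x_1=a+(\delta/R)(x_0-a)$ satisfies
$$\|x_1-a\|=\delta,\qquad\|x_1-x_0\|=R-\delta,\qquad|x_1(s_{a'})-a'(s_{a'})|\ge\delta+\kappa .$$
Let $\chi:T\to[0,1]$ be continuous, equal to $1$ near $T_0$, zero at each $s_{a'}$, and supported where $|a|\le\delta+\varepsilon$. Then $x=(1-\chi)x_1$ belongs to $S$, and $\|x-a\|\le\delta+\varepsilon$. For large $k$ it vanishes on $V_k$, and
$$\|x+\lambda g_k-a\|\ge\lambda+|a(t_k)|\ge\lambda+\delta-\varepsilon .$$
So (ii) holds with $\delta$ in place of $R$. Lemma 1 gives a contradiction, proving the claim.

**Step 3. Conclusion.**

The continuous functions $d(\cdot,\tilde\alpha)^r\le d(\cdot,\alpha)^r$ on $S$ have equal $\mu$-integrals, so they agree on $S$. Evaluating at the points of $\tilde\alpha$ gives $\tilde\alpha\subset\alpha$. Both sets have $n$ points by (F3). Hence $\alpha=\tilde\alpha\subset S$. ∎

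### Verification of the examples

In each Gaussian example, $H$ contains the smooth functions vanishing near $T_0$. This gives the support assumption. Write $\phi_h(u)=(1-|u|/h)_+$.

*Brownian motion, bridge and stationary Ornstein–Uhlenbeck process on $[0,1]$.* The function $\phi_h(\cdot-t)$ has $H$-norm $O(h^{-1/2})$ whenever it vanishes on $T_0$. Increments over distance $h$ have standard deviation $O(h^{1/2})$. Let $h\to0$ for (P1), and take $h=\operatorname{dist}(t,T_0)$ for (P2). If $T_0=\emptyset$, (P2) is vacuous for large $K$.

*Fractional Brownian fields on $[0,1]^N$.* Here $G_0=0$ and $\|G_s-G_t\|_{L^2}=|s-t|^\beta$, with $0<\beta<1$. The spectral representation gives
$$\|g\|_H^2\le C\int|\hat g(\xi)|^2|\xi|^{2\beta+N}\,d\xi$$
for $g\in C_c^\infty(\mathbb R^N)$ with $g(0)=0$. A fixed smooth bump, centred at $t$ and scaled to radius $h\le|t|$, therefore has norm $O(h^{-\beta})$. Let $h\to0$ for (P1), and take $h=|t|$ for (P2).

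*Brownian sheet on $[0,1]^N$.* Here $\|g\|_H=\|\partial_1\cdots\partial_Ng\|_{L^2}$ and $\sigma(t)^2=\prod t_i$. For (P2), use $\prod_i\phi_{t_i}(s_i-t_i)$. Its norm is at most $2^{N/2}/\sigma(t)$, and it is supported in $\{\sigma\le2^{N/2}\sigma(t)\}$. For (P1), use
$$\frac1N\sum_i\phi_h(s_i-t_i)\prod_{j\ne i}\phi_{t_j}(s_j-t_j),\qquad h\le\min_it_i.$$
For fixed $t$ its norm is $O(h^{-1/2})$. It is at most $1-1/N$ outside the cube $\{\|s-t\|_\infty\le h\}$, and on this cube $\|G_s-G_t\|_{L^2}^2\le Nh$.

*Vector processes and drifts.* Independent components, with the maximum norm on $\mathbb R^d$ as in [GLP], are covered by the index set $T\times\{1,\dots,d\}$. For $dX_t=b(t,X_t)\,dt+dW_t$ with $X_0=0$ and $b$ bounded and measurable, the Girsanov density has all positive and negative moments.

## 5. Proof of Theorem C

The coordinates of our vector will be arranged in cycles. Lemmas 2 and 3 produce cycles on which a good quantizer must have a nonzero mean. We then append slightly perturbed moving averages of these coordinates. They tend to zero for the Gaussian vector. An optimal quantizer, however, must nearly preserve its cycle means, so it cannot lie in $c_0$.

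For a real random variable $Z$, put $|Z|_r=(\mathbb E|Z|^r)^{1/\max(1,r)}$. This is subadditive for every $r>0$. Write
$$\Delta_r(X,\alpha)=|d(X,\alpha)|_r,\qquad e_{n,r}(X,E)=\inf_\alpha\Delta_r(X,\alpha),\qquad[N]_m=\sup_{1/m\le r\le m}\big|\,\|N\|\,\big|_r .$$
Finite-dimensional coordinate spaces carry the maximum norm, and we omit them from the notation $e_{n,r}$. As before, $|\cdot|$ is the $\ell^2$ norm.

### 5.1. A strict gain from enlarging the space

Let $W=\tau(2^{-j}\xi_j)_{j\ge1}\in\ell^2$, where $\tau>0$ and the $\xi_j$ are independent standard normal variables. Let $L:\ell^2\to\mathbb R^d$ be linear and depend on finitely many coordinates. Put $\Xi=(LW,W)$.

Let $\Sigma$ be the unit sphere of $\ell^2$. Identifying $w$ with $\langle w,\cdot\rangle$ gives an isometric inclusion
$$E_1=\mathbb R^d\oplus_\infty\ell^2\ \subset\ E_2=\mathbb R^d\oplus_\infty\ell^\infty(\Sigma).$$

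**Lemma 2.** For every $m\ge2$ there is $g>0$ such that
$$e_{n,r}(\Xi,E_1)\ge e_{n,r}(\Xi,E_2)+g\qquad(2\le n\le m,\ 1/m\le r\le m).$$

*Proof.* Both errors are continuous in $r\in[1/m,m]$. Indeed, for large $M$, a quantizer missing $B(0,M)$ is worse than $\{0\}$ for all these $r$. For the remaining quantizers $d(\Xi,\alpha)\le\|\Xi\|+M$, so the functions $r\mapsto\mathbb E\,d(\Xi,\alpha)^r$ are equi-Lipschitz. It therefore suffices to prove strict inequality for fixed $n\ge2$ and $r$.

Suppose equality holds. Since $E_1$ is reflexive, there is $\alpha\subset E_1$ that is optimal in $E_2$. Fix $a=(u,b)\in\alpha$ and a cell $C$ of $a$. We view regions and cells as subsets of $\ell^2$ through $w\mapsto(Lw,w)$. Put
$$D=\{w:|w-b|>\|Lw-u\|\}.$$

*A symmetry forced by optimality.* Let $\psi$ be bounded, odd and norm-continuous on $\Sigma$. For $w\ne0$,
$$\sup_{t\in\Sigma}|\langle w,t\rangle-\varepsilon\psi(t)|=|w|-\varepsilon\psi(w/|w|)+o(\varepsilon).$$
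To see this, drop the absolute value by oddness, and note that near-maximizers converge in norm to $w/|w|$.

Conditioning on all coordinates but one that $L$ does not use shows that $\mathbb P(|W-b|=\|LW-u\|)=0$. Apply (F2) to the points $(u,b+\varepsilon\psi)$ and differentiate at $\varepsilon=0$. This gives
$$\mathbb E\Big[1_{C\cap D}(W)\,|W-b|^{r-1}\,\psi\Big(\frac{W-b}{|W-b|}\Big)\Big]=0.\tag{4}$$
The difference quotients are dominated by a multiple of $(1+\|\Xi-a\|)^{r-1}$ if $r\ge1$, and of $|W_1-b_1|^{r-1}$ if $r<1$. Both are integrable.

Let $\nu$ be the law of $W-b$ under the finite measure $1_{C\cap D}(W)|W-b|^{r-1}\mathbb P$. By (4), its radial projection to $\Sigma$ is symmetric.

Choose linear functionals $f_j$, depending only on coordinates $2j-1$ and $2j$, with $f_j(b)=0$ and $\operatorname{Var}f_j(W)=1$. Put
$$\Lambda(w)=\limsup_k\Big(\frac1k\sum_{j\le k}f_j(w)^2\Big)^{1/2}.$$
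The strong law gives $\Lambda(W-b)=1$ almost surely. Thus $\nu$ is the image of its radial projection under the odd map $t\mapsto t/\Lambda(t)$, so $\nu$ itself is symmetric. Dividing by $|w|^{r-1}$, we obtain
$$1_O\,\mathbb P_{W-b}=1_{-O}\,\mathbb P_{W+b},\qquad O=(C\cap D)-b.\tag{5}$$

*The measure in (5) is nonzero.* By (F3), the open region of $a$ contains some $w_0$. Take a nonzero $v\in\ker L$ orthogonal to $w_0$ and to the second components of all points of $\alpha$. Along $w_0+sv$, $s\ge0$, all distances to points of $\alpha$ are nondecreasing. The distance to $a$ stays constant until the ray enters $D$. So the open region meets the open set $D$. Their intersection has positive probability, because $W$ has full support.

*The contradiction.* By (5), the measures $\mathbb P_{W-b}$ and $\mathbb P_{W+b}$ are not singular. They are therefore equivalent, and their relative density equals $1$ on a set of positive measure. This forces $b=0$. The same holds for every point of $\alpha$.

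Consequently, all $n\ge2$ points of $\alpha$ are equidistant from $(Lw,w)$ on the nonempty open set
$$\{w:|w|>\max_{(u',0)\in\alpha}\|Lw-u'\|\}\subset D .$$
Choose a ball $B$ in this set with $B\cap(-B)=\emptyset$. Apply (5) to the open region of $a$, and then to its union with $B$. Subtracting shows that $1_B\mathbb P_W$ is symmetric, which is false. ∎

### 5.2. A finite-dimensional version

A *cycle system* $I$ is a finite disjoint union of cycles $\mathbb Z/p\mathbb Z$, of possibly different lengths $p\ge5$. Let $\mathbb R_0^I$ be the space of vectors with mean zero on each cycle.

**Lemma 3.** Let $Y$ be a centred Gaussian vector in $\mathbb R^d$, and let $m\ge1$ and $\eta>0$. There are a cycle system $J$, a number $c>0$ and a random vector $V\in\mathbb R_0^J$ with the following properties.

1. $V$ is a linear function of $Y$ and finitely many new independent standard normal variables, and $[V]_m\le\eta$.
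2. Let $2\le n\le m$ and $1/m\le r\le m$. Let $\beta\subset\mathbb R^d\times\mathbb R^J$ be an $n$-quantizer. Suppose that for each $(u,v)\in\beta$, we have $\|v\|\le1$ and all cycle means of $v$ lie in $[-c,c]$. Then
$$\Delta_r((Y,V),\beta)\ge e_{n,r}((Y,V))+c .$$

*Proof.* We may assume $m\ge2$. Express $Y$ in standard normal coordinates on its support, and extend these to an infinite independent sequence. This gives $Y=LW$ as in Section 5.1. Choose $\tau$ so that $[W]_m\le\eta$, and take $g$ from Lemma 2.

Let $P_k$ be the projection onto the first $k$ coordinates. Choose $k$ and $0<\theta<1$ such that
$$\theta[\Xi]_m+[W-P_kW]_m+[4\theta]_m\le g/2.\tag{6}$$
Choose rational unit vectors $t_1,\dots,t_l\in P_k\ell^2$ such that the map $Tw=(\langle w,t_j\rangle)_{j\le l}$ satisfies $|w|\le(1+\theta)\|Tw\|$ on $P_k\ell^2$. The range $M$ of $T$ is a rational subspace of $\mathbb R^l$. Hence the set $\{\lambda\in M^\perp:\|\lambda\|_1=1\}$ contains a finite $\theta$-net $\mathcal L$, for the $\ell^1$ norm, consisting of rational vectors.

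For each $\lambda\in\mathcal L$, choose a common denominator $p\ge5$ of its entries. Form a cycle of length $p$ in which $\operatorname{sign}(\lambda_j)\langle W,t_j\rangle$ appears $p|\lambda_j|$ times. For each $j$, also form a cycle of length $6$ in which each of $\pm\langle W,t_j\rangle$ appears three times.

Let $V$ list all these entries, and write $V_i=s_i\langle W,t_{j(i)}\rangle$ with $s_i=\pm1$. Then $V\in\mathbb R^J_0$ and $\|V\|\le|W|$, which proves part 1. Moreover, $(Y,V)$ is the image of $\Xi$ under a linear contraction defined on $E_2$. So
$$e_{n,r}((Y,V))\le e_{n,r}(\Xi,E_2).\tag{7}$$

Put $c=\min(\theta,g/2)$. For $(u,v)\in\beta$, consider the box
$$Q=\prod_{j\le l}\operatorname{conv}\{s_iv_i:j(i)=j\}\subset[-1,1]^l .$$
Every $q\in Q$ satisfies $\|TW-q\|\le\|V-v\|$.

We claim that $\operatorname{dist}(Q,M)\le2\theta$. Otherwise, separation gives a functional in $M^\perp$ of $\ell^1$ norm one that exceeds $2\theta$ on $Q$. Some $\lambda\in\mathcal L$ then exceeds $\theta$ on $Q$. But the mean of $v$ on the cycle of $\lambda$ equals $\langle\lambda,q\rangle$ for some $q\in Q$: when $\lambda_j\neq0$, take $q_j$ to be the average of $s_iv_i$ over the entries of that cycle with $j(i)=j$. This contradicts $c\le\theta$.

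So there is $b\in P_k\ell^2$ with $\|TW-Tb\|\le\|V-v\|+2\theta$. Therefore
$$\|\Xi-(u,b)\|\le(1+\theta)\|(Y,V)-(u,v)\|+|W-P_kW|+4\theta .$$
Doing this for every point of $\beta$ and using (6) gives
$$\Delta_r((Y,V),\beta)\ge e_{n,r}(\Xi,E_1)-g/2.$$
Lemma 2 and (7) finish the proof. ∎

### 5.3. The construction

On any cycle system, define $(Av)_i=(v_i+v_{i+1})/2$. This contraction preserves cycle means. Its eigenvalues on $\mathbb R^I_0$ are of the form $(1+\omega)/2$ for roots of unity $\omega\ne1$. Hence $A^k\to0$ on $\mathbb R_0^I$.

We construct cycle systems $I_1\subset I_2\subset\cdots$, jointly Gaussian centred vectors $U_m\in\mathbb R_0^{I_m}$ and $B_m\in\mathbb R^{I_m}$, and numbers $c_m>0$. Vectors are extended by zero to added cycles. At each stage,
$$Y_m=(B_1,\dots,B_{m-1},U_m)\quad\text{has support}\quad\Gamma_m=\mathbb R^{I_1}\times\dots\times\mathbb R^{I_{m-1}}\times\mathbb R_0^{I_m}.$$

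Start with $I_1=\mathbb Z/5\mathbb Z$ and any centred Gaussian $U_1$ with support $\mathbb R_0^{I_1}$. Given $Y_m$, put
$$\varepsilon_m=2^{-m}\min(1,c_1,\dots,c_{m-1}),$$
$$p_m=\inf_{y\in\Gamma_m,\ \|y\|\le m}\mathbb P(\|Y_m-y\|<\varepsilon_m)>0,\qquad\eta_m=4^{-m}\min_{k\le m}p_k\varepsilon_k .$$
Apply Lemma 3 to $(Y_m,m,\eta_m)$ to obtain $J_m,c_m,V_m$. Let $I_{m+1}=I_m\sqcup J_m$.

Choose new independent centred Gaussian vectors $N_m$ and $N_m'$, with supports $\mathbb R_0^{I_{m+1}}$ and $\mathbb R^{I_m}$ respectively, such that
$$[N_m]_m+[N'_m]_m\le\min(\eta_m,c_m/10).$$
Set
$$B_m=U_m+N'_m,\qquad U_{m+1}=AU_m+V_m+N_m .$$
Then $Y_{m+1}$ has support $\Gamma_{m+1}$, which completes the induction. Let $X=(B_1,B_2,\dots)$.

Write $x^m$ for the $m$-th block of a sequence $x$. Define linear isometries $S_m:\prod_{j\le m}\mathbb R^{I_j}\to\ell^\infty$ and random variables $Z_m$ by
$$S_my=(y^1,\dots,y^m,Ay^m,A^2y^m,\dots),\qquad Z_m=\sum_{j\ge m}\big(\|V_j\|+\|N_j\|+\|N'_j\|\big).$$
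The recursion and the choice of $\eta_j$ give
$$\|X-S_mY_m\|\le Z_m,\qquad[Z_m]_m\le3\cdot4^{-m}p_m\varepsilon_m.\tag{8}$$
Since $S_mY_m\in c_0$ and $Z_m\downarrow0$ almost surely, $X$ is a centred Gaussian vector in $c_0$.

Markov's inequality gives $\mathbb P(Z_m\ge\varepsilon_m)\le3p_m/4$. Hence
$$\mathbb P(\|X-S_my\|<2\varepsilon_m)\ge p_m/4\qquad(y\in\Gamma_m,\ \|y\|\le m).\tag{9}$$
Given $x\in c_0$, apply (9) to $y=(x^1,\dots,x^{m-1},0)$ for large $m$. This shows that $X$ has full support.

### 5.4. No quantizer is optimal

Suppose that $\alpha\subset c_0$ is optimal for some $n\ge2$ and $r>0$. By (F1), it is also optimal in $\ell^\infty$.

**Claim.** For all large $m$, all $a\in\alpha$ and all $i\in I_m$,
$$|a_i^{m+1}-(Aa^m)_i|\le5\varepsilon_m.\tag{10}$$

*Proof.* Choose $R>0$ such that distinct points of $\alpha$ are more than $10R$ apart. Fix $a\in\alpha$, and take $m$ so large that
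$$1/m\le r\le m,\qquad\varepsilon_m\le R,\qquad\|a\|+R\le m,\qquad\sup_{k\ge m}\|a^k\|\le R/10 .$$
Replace $a$ by $\tilde a=S_m(a^1,\dots,a^m)\in\ell^\infty$. Then $\|a-\tilde a\|\le R/5$, and (8) gives $\|X-\tilde a\|\le\|X-a\|+2Z_m$. The total increase in cost, over the outcomes where the cost increases, is therefore at most
$$\mathbb E\big[(d(X,\alpha)+2Z_m)^r-d(X,\alpha)^r\big]\le C|Z_m|_r\le3C\,4^{-m}p_m\varepsilon_m,\tag{11}$$
with $C$ independent of $m$.

Suppose that (10) fails at $i$. Choose $v\in\mathbb R^{I_m}$ with
$$a^m+v\in\mathbb R_0^{I_m},\qquad\|v\|=R,\qquad v_i=v_{i+1}=R\operatorname{sign}\big((Aa^m)_i-a_i^{m+1}\big).$$
Such a vector exists. On the cycle containing $i$, of length $p\ge5$, take the other entries of $v$ equal to one another. Their modulus is then at most $(2R+pR/10)/(p-2)\le R$. On the remaining cycles, take $v=-a^m$.

For $y=(a^1,\dots,a^{m-1},a^m+v)\in\Gamma_m$, we have $\|S_my-\tilde a\|=R$ and $\|S_my-a\|>R+5\varepsilon_m$. On the event in (9), it follows that
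$$\|X-\tilde a\|\le R+2\varepsilon_m,\qquad d(X,\alpha)\ge R+3\varepsilon_m .$$
Here we used that the other points of $\alpha$ are more than $6R$ from $X$ on this event. So the replacement saves at least
$$\tfrac14p_m\big((R+3\varepsilon_m)^r-(R+2\varepsilon_m)^r\big)\ge c'p_m\varepsilon_m,$$
where $c'>0$ depends only on $R$ and $r$. For large $m$ this exceeds (11), contradicting optimality. ∎

The operator $A$ preserves cycle means, and $\|a^k\|\to0$ for each $a\in\alpha$. Summing (10), we find that for large $m$ the mean of $a^{m+1}$ on each cycle of $J_m$ has modulus at most
$$5\sum_{k\ge m+1}\varepsilon_k\le5\cdot2^{-m}c_m\le c_m .$$
Let $\pi$ be the projection onto the first $m$ blocks and the $J_m$-part of block $m+1$. For large $m$, Lemma 3 applies to $\pi\alpha$. Writing $e=e_{n,r}((Y_m,V_m))$, it gives
$$\Delta_r((Y_m,V_m),\pi\alpha)\ge e+c_m.\tag{12}$$

Now define $S'(y,v)=S_{m+1}(y^1,\dots,y^m,Ay^m+v)$ for $v\in\mathbb R^{J_m}$. This is a contraction, because $Ay^m$ and $v$ have disjoint supports. Also, $\pi S'$ is the identity. By (8),
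$$\|X-S'(Y_m,V_m)\|\le Z_{m+1}+\|N_m\|+\|N'_m\|,$$
and $|\cdot|_r$ of the right side is at most $c_m/5$. Using first $\pi$ and then $S'$, we obtain
$$\Delta_r((Y_m,V_m),\pi\alpha)\le\Delta_r(X,\alpha)+\frac{c_m}5=e_{n,r}(X,\ell^\infty)+\frac{c_m}5\le e+\frac{2c_m}5 .$$
This contradicts (12) and proves the assertion about $c_0$.

### 5.5. Passage to $C[0,1]$

Choose continuous functions $\varphi_k$ of norm one, supported in $(1/(k+1),1/k)$, and points $s_k,t_k$ with $\varphi_k(s_k)=1$ and $\varphi_k(t_k)=-1$. The formulas
$$\iota x=\sum_kx_k\varphi_k,\qquad Pf=\Big(\frac{f(s_k)-f(t_k)}2\Big)_k$$
define linear contractions $\iota:c_0\to C[0,1]$ and $P:C[0,1]\to c_0$ with $P\iota=\mathrm{id}$. If $\alpha$ were optimal for the Gaussian process $\iota X$ in $C[0,1]$, then $P\alpha$ would be optimal for $X$ in $c_0$. This completes the proof of Theorem C. ∎

## References

[B] V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

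[CM] J. A. Cuesta and C. Matrán, The strong law of large numbers for $k$-means and best possible nets of Banach valued random variables, *Probab. Theory Related Fields* 78 (1988).

[G] G. Godefroy, Boundaries of a convex set and interpolation sets, *Math. Ann.* 277 (1987).

[GLP] S. Graf, H. Luschgy and G. Pagès, Optimal quantizers for Radon random vectors in a Banach space, *J. Approx. Theory* 144 (2007). Numbering follows arXiv:math/0504236.

[H] N. Herrndorf, Approximation of vector-valued random variables by constants, *J. Approx. Theory* 37 (1983).

[J] A. Q. Jaffe, Fréchet means in infinite dimensions, arXiv:2410.17214.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I, II*, Springer, 1977 and 1979.

[P] K. Pärna, On the existence and weak convergence of $k$-centres in Banach spaces, *Tartu Ülikooli Toimetised* 893 (1990).

[S] S. Simons, A convergence theorem with boundary, *Pacific J. Math.* 40 (1972).

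[V] L. Veselý, Generalized centers of finite sets in Banach spaces, *Acta Math. Univ. Comenianae* 66 (1997), 83–115.
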